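\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Wbar}{W_{\overline{\theta}}}
\allowdisplaybreaks

\title{The Oblivious Transfer Capacity of Every\\ Discrete Memoryless Channel, Within a Factor of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Symmetric private information retrieval from a single database, or $1$-out-of-$K$ oblivious transfer (OT), lets a user obtain one of $K$ messages without revealing which one and without learning the others. It becomes possible when the two parties share a noisy channel. The OT capacity $C_K$ is the largest number of desired bits per use of that channel, for honest-but-curious parties with free noiseless communication. It has been known essentially only for erasure-type channels. We show that every discrete memoryless channel satisfies $J_K\le C_K\le J_K/\gamma_K\le 2J_K$. Here $J_K=\frac1{K-1}\max I(X;Y_2,\dots,Y_K|Y_1)$, the $Y_k$ are independent outputs for the same input $X$, and $\gamma_K=1-(1-1/K)^{K-1}$. The constants $1$ and $1/\gamma_K$ are best possible. The rate $J_K$ is asymptotically exact for every channel as $K$ grows, for very noisy channels, and at both extremes of the binary symmetric channel. We extend the result to the Gaussian channel, and show that the Rao--Prabhakaran upper bound is not tight in general.
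\end{abstract}

\section{Introduction}

In symmetric private information retrieval (SPIR) \cite{GIKM}, a user fetches one of $K$ messages. No database may learn which message was fetched, and the user may learn nothing about the rest. Sun and Jafar \cite{SJ} showed that with $N$ non-communicating databases and noiseless links the capacity is $1-1/N$. They presented this as a step toward the open problems on the efficiency of oblivious transfer (OT) raised in \cite{NW,AC}. Those problems concern a single database. Noiseless links are then useless on their own, but a noisy channel makes the task feasible \cite{CK}. The OT capacity measures how many desired bits each use of the noisy channel can deliver.

This capacity is known for erasure channels and for generalized erasure channels with enough erasures \cite{NW,AC,SC}. Other channels have been handled by first emulating erasures, which discards much of what the channel offers. The emulation was refined for the binary symmetric channel (BSC) in \cite{SWY,SW}, and schemes for Gaussian channels appear in \cite{Isaka,Lin}. The best general upper bound, for $K=2$, is due to Rao and Prabhakaran \cite{RP}. Suda and Watanabe \cite{SW} call for a systematic method of proving lower bounds, and leave open whether the bound of \cite{RP} is tight. To our knowledge, no rate has been shown to lie within a constant factor of capacity for all channels.

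The main result of this work is such a rate. For $K=2$ it is $\max I(X;Y_2|Y_1)$, the value of a second independent look at the channel input, and the capacity is at most twice as large. For large $K$ the corresponding rate meets the capacity up to an exponentially small error.

The scheme runs $K$ key agreements, one with the real user and $K-1$ with imaginary users, and the database cannot tell which is real. This template is familiar from computational cryptography \cite{EGL,GKMRV}. In our setting, the closest earlier step is the use of dummy messages in \cite{SW}, where the real message is independent of the channel input. The difficulty in general is that a convincing dummy must be correlated with an input that the user does not know. We show that this correlation can be confined to $o(n)$ bits, where $n$ is the number of channel uses. Those bits can be sampled inside a secure computation at no cost in rate.

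{\it Notation: $[a:b]$ is the set of integers from $a$ to $b$, and $Y_{a:b}=(Y_a,\dots,Y_b)$. Likewise $Y_\cT=(Y_k)_{k\in\cT}$. Boldface denotes a sequence over time, $\bX=(X(1),\dots,X(n))$. Logarithms are binary and $h$ is the binary entropy function. Two laws are $\epsilon$-close if their total variation distance is at most $\epsilon$.}

\section{Problem Statement}

A database holds messages $W_1,\dots,W_K$, $K\ge2$, each uniform on $\{0,1\}^L$, and private randomness $S$. A user holds an index $\theta$, uniform on $[1:K]$, and private randomness $\mathcal F$. All of these are independent. We write $\Wbar$ for the list of the $K-1$ undesired messages.

The database may use a discrete memoryless channel $p(y|x)$ to the user $n$ times. The alphabets $\mathcal X,\mathcal Y$ are finite. Inputs with the same output law are interchangeable, so we merge them and assume that the rows $p(\cdot|x)$ are distinct. Before, between and after the channel uses, the parties may exchange noiseless messages, whose transcript is $\Pi$. The views of the database and the user are
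\[
A=(W_{1:K},S,\bX,\Pi),\qquad B=(\theta,\mathcal F,\bY,\Pi).
\]
Each channel input and each noiseless message is a function of the current view of its sender. Both parties follow the scheme, as in \cite{SJ,AC}. At the end the user computes an estimate $\widehat W$ from $B$.

A rate $R$ is achievable if there is a sequence of schemes with $n\to\infty$ and $\liminf L/n\ge R$ such that
\begin{align}
&\text{[Correctness]} && \Pr(\widehat W\ne W_\theta)\to0, \label{corr}\\
&\text{[User-Privacy]} && I(\theta;A)\to0, \label{upriv}\\
&\text{[DB-Privacy]} && I(\Wbar;B)\to0. \label{dpriv}
\end{align}
The OT capacity $C_K$ is the supremum of the achievable rates. Following \cite{NW,AC}, and unlike \cite{SJ}, we count only the uses of the noisy channel.

\section{Results}

\subsection{Capacity Within a Factor of Two}

Let $X$ have law $P$. Let $Y_1,Y_2,\dots$ be conditionally independent given $X$, each with law $p(\cdot|X)$. Define
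\[
J_K=\frac{1}{K-1}\max_P I(X;Y_{2:K}|Y_1),\qquad \gamma_K=1-\Big(1-\frac1K\Big)^{K-1}.
\]

\begin{theorem}\label{thm:main}
For every discrete memoryless channel and every $K\ge2$,
\[
J_K\le C_K\le J_K/\gamma_K .
\]
\end{theorem}

We make several observations.
\begin{enumerate}
\item The factor $1/\gamma_K$ is $2$ for $K=2$ and decreases to $e/(e-1)$. It does not depend on the channel or its alphabets.

\item Neither constant can be improved, for any $K$. The binary erasure channel with erasure probability $1-1/K$ has $C_K=1/K$ \cite{SC} and $J_K=\gamma_K/K$. On the other side, $C_K/J_K\to1$ for very noisy channels, by Theorem \ref{thm:limits}(b).

\item For the BSC with crossover probability $q$, a uniform input gives
\[
C_2\ge h\big(2q(1-q)\big)-h(q).
\]
At $q=0.1$ this is $0.211$. The rates of \cite{AC}, \cite{SWY} and \cite{SW} are about $0.08$, $0.09$ and $0.13$.

\item The scheme can be made explicit with polar codes. It then takes $n\,(\log n)^{O(1)}$ arithmetic operations; see the remark at the end of Section \ref{sec:ach}.
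\end{enumerate}

\subsection{Exact Asymptotic Capacity}

Let $C_{\rm Sh}=\max_P I(X;Y)$ be the Shannon capacity, and let $H^*=\max_P H(X|Y)$. Put
\[
\beta=\max_{x\ne x'}\sum_y\sqrt{p(y|x)p(y|x')}<1,\qquad \eta=1-\sum_y\min_x p(y|x).
\]

\begin{theorem}\label{thm:limits}
For every channel with $|\mathcal X|\ge2$ and every $K\ge2$,
\begin{align*}
&\text{(a)}\qquad H^*-(|\mathcal X|-1)\beta^K\log e\le (K-1)J_K\le (K-1)C_K\le H^*,\\
&\text{(b)}\qquad (1-K\eta/2)\,C_{\rm Sh}\le J_K\le C_K\le C_{\rm Sh}.
\end{align*}
\end{theorem}

By part (a), the SPIR capacity of a single database is $H^*/(K-1)$ up to an error exponentially small in $K$. By part (b), the two privacy constraints cost nothing to first order on a very noisy channel.

For the BSC with $q<1/2$ we have $H^*=h(q)$, $\beta^K\le4q=o(h(q))$ and $\eta=1-2q$. Hence, for each fixed $K$,
\[
\lim_{q\to0}\frac{(K-1)C_K}{h(q)}=1,\qquad \lim_{q\to1/2}\frac{C_K}{1-h(q)}=1.
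\]
The first limit sharpens the result of \cite{SW} that $C_2$ has unbounded slope at $q=0$.

\subsection{The Gaussian Channel}

Now let the channel add standard Gaussian noise to a real input, subject to $\frac1n\sum_t\E X(t)^2\le\sigma$.

\begin{theorem}\label{thm:gauss}
With $G_K=\frac{1}{2(K-1)}\log\frac{1+K\sigma}{1+\sigma}$, the Gaussian channel satisfies
\[
G_K\le C_K\le\min\Big\{G_K/\gamma_K,\ \tfrac12\log(1+\sigma)\Big\}.
\]
\end{theorem}

The ratio of the two bounds tends to $1$ as $\sigma\to0$. So the minimum energy per bit of OT is exactly Shannon's limit $E_b/N_0=\ln2$, for every $K$. At the other extreme, $C_2$ never exceeds one bit.

\subsection{The Rao--Prabhakaran Bound}

The upper bound of \cite{RP} is
\[
C_2\le T:=\max_P\min_{P_{Z|X}}\big[I(X;Z|Y)+I(X;Y|Z)\big],
\]
where $Z-X-Y$ is a Markov chain. Taking $Z=Y_2$ shows that $T\le2J_2\le 2C_2$. This factor can be approached, so $T$ is not the capacity in general.

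\begin{theorem}\label{thm:rp}
For every $d\ge2$ there is a channel with
\[
2^{d-2}-1\le J_2\le C_2\le 2^{d-2}+d\qquad\text{and}\qquad T\ge2^{d-1}-1 .
\]
\end{theorem}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}

For a given input law, put $s_0=0$ and
\begin{equation}\label{sj}
s_j=I(X;Y_{2:j+1}|Y_1)=H(Y_{2:j+1}|Y_1)-jH(Y|X).
\end{equation}
The increment $s_j-s_{j-1}=I(X;Y_{j+1}|Y_{1:j})=H(Y_{j+1}|Y_{1:j})-H(Y|X)$ is non-increasing in $j$, because the $Y_k$ are exchangeable. Therefore
\begin{equation}\label{concave}
s_j\ge \frac{j}{K-1}\,s_{K-1},\qquad j\in[1:K-1].
\end{equation}
Both directions of the proof use the following standard estimate.

\begin{lemma}\label{lem:cont}
Let $V,V'$ take values in a set of size $2^\ell$. If the laws of $(V,E)$ and $(V',E')$ are at total variation distance $\epsilon$, then $|H(V|E)-H(V'|E')|\le\epsilon\ell+h(\epsilon)$.
\end{lemma}
\begin{proof}
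Couple the pairs so that they differ with probability $\epsilon$, and let $D$ indicate that they differ. Then $H(V|E)\le h(\epsilon)+\epsilon\ell+(1-\epsilon)H(V|E,D=0)$. The last term equals $(1-\epsilon)H(V'|E',D=0)\le H(V'|E')$. The other direction is symmetric.
\end{proof}

\subsubsection{Achievability}\label{sec:ach}

Assume $J_K>0$. Fix a maximizing input law $P$ and a rate $0<R<J_K$, and put $L=\lfloor nR\rfloor$. The scheme will use the channel $n+o(n)$ times. Implied constants do not depend on $n$. We first prove four known tools in the form that we need.

The first is the distributed leftover hash lemma (cf.\ \cite{Wull}). A random function into $\{0,1\}^\ell$ is \emph{universal} if any two distinct arguments collide with probability at most $2^{-\ell}$.

\begin{lemma}\label{lem:hash}
Let $V_1,\dots,V_d$ be finite-valued. Let $g_1,\dots,g_d$ be universal functions into $\{0,1\}^\ell$, independent of each other and of $(V_{1:d},E)$. Suppose that, outside an event of probability $\epsilon$, the conditional probabilities of the realized values satisfy
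\[
\Pr(V_\cT|E)\le2^{-|\cT|\ell-\Delta}\quad\text{for all nonempty }\cT\subseteq[1:d].
\]
Then the law of $\big((g_k(V_k))_k,\,g_{1:d},E\big)$ is $(\epsilon+2^{(d-\Delta)/2})$-close to the law in which the first entry is replaced by independent uniform bits.
\end{lemma}
\begin{proof}
Fix a value of $E$. Let $\mu$ be the conditional law of $V_{1:d}$, restricted to the values that satisfy all the inequalities. Let $|\mu|$ be its total mass and $\nu$ its image under $g_{1:d}$.

Two values that agree exactly on the coordinates in $\cT$ collide with probability at most $2^{-(d-|\cT|)\ell}$. Such pairs have $\mu\times\mu$ mass at most $2^{-|\cT|\ell-\Delta}$ if $\cT\neq\emptyset$, and at most $|\mu|^2$ if $\cT=\emptyset$. Hence $\E\|\nu\|_2^2\le2^{-d\ell}(|\mu|^2+2^{d-\Delta})$. By Cauchy--Schwarz, the expected $\ell_1$ distance from $\nu$ to the uniform measure of mass $|\mu|$ is at most $2^{(d-\Delta)/2}$. The omitted mass averages to at most $\epsilon$.
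\end{proof}

The second tool rewrites the channel output as a string of bits. Given the input and the earlier bits, almost every bit is either nearly uniform or nearly determined. Such descriptions underlie random binning and polar coding; see \cite{YAG,HY}.

\begin{lemma}\label{lem:split}
Let $(\bX,\bY)$ be $n$ i.i.d.\ copies of a finite-valued pair $(X,Y)$. For large $n$ there are an injective map $u:\mathcal Y^n\to\{0,1\}^m$, $m=O(n)$, and a partition $[1:m]=\cR\cup\cD\cup\cM$ with
\[
|\cR|\le nH(Y|X)+1,\qquad |\cM|=O(n^{2/3}),
\]
such that the following holds. If $U=u(\bY)$ and $\pi_i=\pi_i(\bX,U_{1:i-1})=\Pr(U_i=1|\bX,U_{1:i-1})$, then
\begin{equation}\label{split}
\E\big|\pi_i-\tfrac12\big|\le n^{-4}\ \ (i\in\cR),\qquad \E\min\{\pi_i,1-\pi_i\}\le n^{-4}\ \ (i\in\cD).
\end{equation}
\end{lemma}
\begin{proof}
Write $H=H(Y|X)$, $a=\max\{0,\lfloor nH-2n^{2/3}\rfloor\}$ and $a'=\lceil nH+2n^{2/3}\rceil$. Let $f:\mathcal Y^n\to\{0,1\}^{a'}$ be a uniformly random function. Call $\bY$ typical if $|\log\Pr(\bY|\bX)+nH|\le n^{2/3}$. By Hoeffding's inequality this fails with probability $2^{-\Omega(n^{1/3})}$.

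On average over $f$, two statements hold with error $2^{-\Omega(n^{1/3})}$. First, by Lemma \ref{lem:hash}, the first $a$ bits of $f(\bY)$ are uniform and independent of $\bX$. Second, $\bY$ can be decoded from $(\bX,f(\bY))$, since at most $2^{nH+n^{2/3}}$ sequences are typical for each $\bX$. Fix an $f$ for which the sum of the two errors is at most its average.

Let $u(\bY)$ be $f(\bY)$ followed by a binary encoding of $\bY$. Take $\cR$ to be the first $a$ positions, $\cM$ the next $a'-a$, and $\cD$ the rest. The first expectation in (\ref{split}) is at most twice the first error. The second is at most the decoding error.
\end{proof}

We set $\pi_i=1/2$ on arguments of probability zero.

The third tool is OT of single bits, which may be inefficient. The database holds bits $a_0,a_1$ and the user holds a bit $c$. A party's \emph{record} is everything it sees during the protocol. We call the protocol a \emph{bit transfer} if, for all inputs:
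\begin{itemize}
\item the user outputs $a_c$ except with probability $n^{-5}$;
\item the law of the database's record does not depend on $c$;
\item changing $a_{1-c}$ changes the law of the user's record by at most $n^{-5}$ in total variation.
\end{itemize}
The following construction is the erasure emulation of \cite{CK,AC}.

\begin{lemma}\label{lem:bit}
If $J_K>0$, there is a bit transfer with $O(\log n)$ channel uses.
\end{lemma}
\begin{proof}
Some two inputs $x\ne x'$ have rows with overlapping supports, since otherwise $Y$ determines $X$ and $J_K=0$. The database draws fair bits $b_1,\dots,b_M$. For each $j$ it sends $(x,x')$ if $b_j=0$ and $(x',x)$ if $b_j=1$. Call a pair \emph{erased} if its two outputs are equal.

An outcome $(y,y)$ has the same probability under both values of $b_j$. So the erasure pattern is i.i.d.\ and independent of the $b_j$, and an erased pair says nothing about its bit. The erasure probability $\alpha$ lies in $(0,1)$, because the rows overlap and are distinct. The two output laws of a pair are distinct and agree on erased outcomes, so they remain distinct given no erasure.

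Let $r=\lfloor M\min\{\alpha,1-\alpha\}/2\rfloor$. With probability $2^{-\Omega(M)}$ there are fewer than $r$ pairs of one kind; the user then announces failure and outputs $0$. Otherwise he chooses a uniformly random set $\cL_c$ of $r$ unerased pairs and a uniformly random set $\cL_{1-c}$ of $r$ erased pairs, and sends $(\cL_0,\cL_1)$. For either $c$, this is a uniformly random pair of disjoint $r$-sets, independent of the $b_j$.

The database returns $a_i\oplus b_j$ for $i\in\{0,1\}$ and $j\in\cL_i$. The bit $a_{1-c}$ is perfectly hidden. The user has $r$ independent observations of $a_c$ through a fixed nontrivial channel, so he errs with probability $2^{-\Omega(M)}$. Take $M$ to be a large multiple of $\log n$.
\end{proof}

An \emph{ideal} transfer hands $a_c$ to the user and reveals nothing else to either party. The last tool is the secure circuit evaluation of \cite{GMW}.

\begin{lemma}\label{lem:gmw}
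Consider a circuit of XOR and NOT gates and $M$ AND gates, with one output bit, whose inputs are divided between the parties. With $2M$ ideal transfers the database can learn the output, in such a way that:
\begin{enumerate}
\item[(i)] the user receives only independent fair bits, whatever the inputs;
\item[(ii)] what the database receives is a function of the output, its own inputs and its own fresh coins.
\end{enumerate}
\end{lemma}
\begin{proof}
Keep each wire as $v=v'\oplus v''$, with $v'$ at the database and $v''$ at the user. For an input wire, the other party's share is $0$. XOR and NOT gates are evaluated locally, as are the terms $v'w'$ and $v''w''$ of a product $vw$. For the term $v'w''$, the database draws a fair bit $z$, keeps it as its share, and offers $(z,z\oplus v')$. The user selects with $w''$ and receives $z\oplus v'w''$. The term $w'v''$ is handled in the same way. Finally the user sends his share of the output.

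Each bit that the user receives is masked by a fresh $z$, which gives (i). The database's shares depend only on its own inputs and coins, which gives (ii).
\end{proof}

\paragraph{The scheme.} Let $b=\lceil4\log n\rceil$.
\begin{enumerate}
\item The database sends $\bX$, i.i.d.\ with law $P$. The user receives $\bY$ and computes $U=u(\bY)$. For each $k\ne\theta$ he draws an independent string $\Gamma_k$. It contains a fair bit $\Gamma_{k,i}$ for each $i\in\cR$, and an integer $\Gamma_{k,i}$ uniform on $[0:2^b-1]$ for each $i\in\cM$.

\item For each $k\in[1:K]$ the database builds a string $\widehat U_k\in\{0,1\}^m$ from left to right. At position $i$ it computes $\pi=\pi_i(\bX,\widehat U_{k,1:i-1})$ and obtains $\widehat U_{k,i}$ as follows.
\begin{itemize}
\item If $i\in\cR$, the user sends this bit. He sends $U_i$ if $k=\theta$, and $\Gamma_{k,i}$ otherwise.
\item If $i\in\cD$, the database sets $\widehat U_{k,i}=\mathbf 1\{\pi>1/2\}$.
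\item If $i\in\cM$, the parties use Lemma \ref{lem:gmw} to give the database
\[
\widehat U_{k,i}=\begin{cases}U_i,&k=\theta,\\ \mathbf 1\{\Gamma_{k,i}<\lfloor2^b\pi\rfloor\},&k\ne\theta.\end{cases}
\]
The database inputs $\lfloor2^b\pi\rfloor$. The user inputs $\mathbf 1\{k=\theta\}$, $U_i$ and $\Gamma_{k,i}$, with $\Gamma_{\theta,i}=0$. The circuit is one comparison and one selection, so it has $O(\log n)$ gates.
\end{itemize}

\item The database draws independent universal functions $g_k:\{0,1\}^m\to\{0,1\}^L$. For every $k$ it sends $g_k$ and $W_k\oplus g_k(\widehat U_k)$. The user decrypts the $\theta$-th string with $g_\theta(U)$.
\end{enumerate}
Step 2 needs $O(n^{2/3}\log n)$ transfers. By Lemma \ref{lem:bit} these take $O(n^{2/3}\log^2n)=o(n)$ channel uses, so the rate tends to $R$.

We first analyze the scheme with ideal transfers. The key fact is that the database ends up with $K$ independent outputs for its input, of which only one is real.

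\begin{lemma}\label{lem:couple}
Fix $\theta$. One can define $\bY_1,\dots,\bY_K$ on the probability space of the ideal scheme, with $\bY_\theta=\bY$, such that:
\begin{enumerate}
\item[(i)] given $\bX$, the sequence $\bY$ and the pairs $(\Gamma_k,\bY_k)$, $k\ne\theta$, are mutually independent, each $\Gamma_k$ is uniform, and each $\bY_k$ has the law of the channel output;
\item[(ii)] $\Pr(\widehat U_k\ne u(\bY_k))\le mn^{-4}$ for every $k$.
\end{enumerate}
All these variables are jointly independent of the messages, the $g_k$, and the coins of Lemma \ref{lem:gmw}.
\end{lemma}
\begin{proof}
The first disagreement between $\widehat U_\theta$ and $U$ can only be at some $i\in\cD$. It occurs there with probability at most $\E\min\{\pi_i,1-\pi_i\}\le n^{-4}$.

Let $k\ne\theta$. Then $\widehat U_k$ is a function of $(\bX,\Gamma_k)$. Given $\bX$ and the earlier bits, its $i$-th bit is $1$ with probability
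\[
\widehat\pi_i=\tfrac12\ \ (i\in\cR),\qquad \widehat\pi_i=\mathbf 1\{\pi_i>\tfrac12\}\ \ (i\in\cD),\qquad \widehat\pi_i=2^{-b}\lfloor2^b\pi_i\rfloor\ \ (i\in\cM).
\]
Given $\bX$, couple this process bit by bit with $u(\bY')$, where $\bY'$ is a channel output. The first disagreement is at $i$ with probability at most $\E|\pi_i-\widehat\pi_i|$, where both functions are evaluated on the prefix of $u(\bY')$. This is at most $n^{-4}$, by (\ref{split}) and the choice of $b$.

Now draw $\bY_k$ from the conditional law of $\bY'$ given $(\bX,\widehat U_k)$ in this coupling. Using fresh randomness for each $k$ gives the stated independence.
\end{proof}

\paragraph{Correctness.} By Lemma \ref{lem:couple}, $\widehat U_\theta=U$ except with probability $O(n^{-3})$.

\paragraph{User-privacy.} The bits sent at positions in $\cR$ are coordinates of the $\widehat U_k$. Together with Lemma \ref{lem:gmw}(ii), this shows that the database's view is a fixed function of $(\bX,\widehat U_{1:K})$ and of its independent messages and coins. For every $\theta$, the law of $(\bX,\widehat U_{1:K})$ is $O(n^{-3})$-close to that of $(\bX,u(\bY_1),\dots,u(\bY_K))$. The latter does not depend on $\theta$. So $(\theta,A)$ is $O(n^{-3})$-close to an independent pair with uniform first entry.

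\paragraph{DB-privacy.} Fix $\theta$, and let $\Gamma=(\Gamma_k)_{k\ne\theta}$. Each $\Gamma_k$ consists of
\[
\lambda=|\cR|+b|\cM|\le nH(Y|X)+o(n)
\]
fair bits. Let $\cT$ be a set of $j\ge1$ indices other than $\theta$. By Lemma \ref{lem:couple}(i), the strings $\Gamma_k$ with $k\notin\cT$ are independent of $(\bY,\bY_\cT,\Gamma_\cT)$, and $\Gamma_\cT$ is uniform and independent of $\bY$. Hence
\[
\Pr(\bY_\cT|\bY,\Gamma)=\Pr(\bY_\cT|\bY,\Gamma_\cT)=2^{j\lambda}\Pr(\bY_\cT,\Gamma_\cT|\bY)\le2^{j\lambda}\Pr(\bY_\cT|\bY).
\]
The pair $(\bY,\bY_\cT)$ is i.i.d.\ over time. By Hoeffding's inequality, except with probability $2^{-\Omega(n^{1/3})}$,
\begin{align}
-\log\Pr(\bY_\cT|\bY,\Gamma)&\ge nH(Y_{2:j+1}|Y_1)-jnH(Y|X)-o(n)\notag\\
&\overset{(\ref{sj})}{=}ns_j-o(n)\overset{(\ref{concave})}{\ge} jnJ_K-o(n)\ge jL+\Omega(n).\label{minent}
\end{align}
Apply Lemma \ref{lem:hash} with $V_k=u(\bY_k)$ and $E=(\bY,\Gamma)$. Up to distance $2^{-\Omega(n^{1/3})}$, the pads $g_k(u(\bY_k))$, $k\ne\theta$, are jointly uniform and independent of $(\bY,\Gamma,g_{1:K},W_{1:K})$.

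Replacing every $\widehat U_k$ by $u(\bY_k)$ in step 3 changes the joint law by $O(n^{-3})$. After this change, the $\theta$-th ciphertext is a function of $(W_\theta,g_\theta,\bY)$. By Lemma \ref{lem:gmw}(i), the bits that the user receives in step 2 are independent of all the variables just named. So $(\Wbar,B)$ is $O(n^{-3})$-close to an independent pair with uniform first entry.

\paragraph{Real transfers.} Each transfer uses fresh randomness, and later steps depend on it only through the user's output. Fix one party. After an ideal transfer, that party can simulate its record by running the bit transfer privately. The database does so with $c=0$, and the user does so with $a_{1-c}=0$.

For all inputs, the pair (record, user's output) in a real transfer is $2n^{-5}$-close to the pair (simulated record, $a_c$). Replacing the $o(n)$ transfers one at a time therefore changes the joint law of the messages, the index and that party's view by at most $n^{-4}$. Appending a simulated record does not increase total variation distance, and it preserves independence. Thus the three conclusions above hold for the real scheme with error $O(n^{-3})$. Since $L=O(n)$, Lemma \ref{lem:cont} gives (\ref{upriv}) and (\ref{dpriv}). This proves $C_K\ge J_K$.\hfill$\blacksquare$

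\medskip
{\it Remark (complexity).} Let $n$ be a power of two. Write each output symbol in binary, and let $u$ apply the polar transform to each bit plane in turn. Strong polarization \cite{BGNRS} states that, for a binary-input symmetric channel, there is $\kappa>0$ such that all but $O(n^{1-\kappa})$ of the $n$ successive conditional entropies lie outside $(n^{-8},1-n^{-8})$. Apply it to the channel that maps a bit $z$ to the triple consisting of $X$, the earlier bits of $Y$, and $z$ plus the current bit of $Y$. Its conditional entropies are the $H(U_i|\bX,U_{1:i-1})$ of the current plane.

Let $\cR$ and $\cD$ be the positions of high and low entropy. Then (\ref{split}) follows from $1-h(\pi)\ge(\pi-\frac12)^2$ and $h(\pi)\ge\min\{\pi,1-\pi\}$. The bound on $|\cR|$ holds because the entropies sum to $nH(Y|X)$. We obtain Lemma \ref{lem:split} with $|\cM|=O(n^{1-\kappa})$, which suffices. The $\pi_i$ are computed by successive cancellation, and the $g_k$ may be random Toeplitz matrices. The scheme then takes $n\,(\log n)^{O(1)}$ arithmetic operations.

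\subsubsection{Converse}

The next lemma is a $K$-message form of the bound of \cite{RP}, which is the case $K=2$.

\begin{lemma}\label{lem:conv}
If $R>0$ is achievable, there is an input law $P$ such that, for every finite-valued $Z$ with $Z-X-Y$ a Markov chain,
\[
(K-1)R\le I(X;Z|Y)+(K-1)I(X;Y|Z).
\]
\end{lemma}
\begin{proof}
Pass each input $X(t)$ through an independent copy of $P_{Z|X}$, and show the output $Z(t)$ to nobody. Given $\bX$, the sequence $\bZ$ is independent of $(A,B)$. Therefore
\begin{equation}\label{c1}
I(\Wbar;\bZ|B)\le H(\bZ|\bY)-H(\bZ|\bX)\le\sum_t I(X(t);Z(t)|Y(t)).
\end{equation}

Put $E=(\bZ,\Pi)$. As in secret key agreement \cite{Maurer},
\begin{equation}\label{c2}
I(A;B|E)\le\sum_t I(X(t);Y(t)|Z(t)).
\end{equation}
To see this, follow $I(A;B|E)$ through the scheme, with $A,B,E$ denoting current values. It starts at zero. A noiseless message $M$ from the database does not increase it, since $I(A;B|E,M)\le I(A,M;B|E)=I(A;B|E)$. The same holds for a message from the user. The $t$-th channel use changes it to
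\[
I(A;B|E,Z(t))+I(A;Y(t)|B,E,Z(t)).
\]
The first term is at most $I(A,Z(t);B|E)=I(A;B|E)$. The second is at most $H(Y(t)|Z(t))-H(Y(t)|X(t))=I(X(t);Y(t)|Z(t))$. This proves (\ref{c2}).

By (\ref{upriv}) and Pinsker's inequality, the laws of $A$ under different values of $\theta$ are $o(1)$-close. The pair $(W_k,E)$ is generated from $A$ by a rule that does not depend on $\theta$. So Lemma \ref{lem:cont} gives $H(W_k|E,\theta=j)\le H(W_k|E,\theta=k)+o(L)$ for all $j,k$. Consequently
\begin{align}
H(\Wbar|B,\bZ)&\le\frac1K\sum_j\sum_{k\ne j}H(W_k|E,\theta=j)\notag\\
&\le(K-1)H(W_\theta|E,\theta)+o(L)\notag\\
&\le(K-1)I(W_\theta;B|E,\theta)+o(L)\notag\\
&\le(K-1)I(A;B|E)+o(L).\label{c3}
\end{align}
The third line uses (\ref{corr}) and Fano's inequality. The last holds because $\theta$ is part of $B$ and $W_{1:K}$ is part of $A$.

By (\ref{dpriv}), $(K-1)L-o(1)=H(\Wbar|B)=I(\Wbar;\bZ|B)+H(\Wbar|B,\bZ)$. With (\ref{c1})--(\ref{c3}) we obtain
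\begin{equation}\label{c4}
(K-1)L-o(L)\le\sum_t\Big[I(X(t);Z(t)|Y(t))+(K-1)I(X(t);Y(t)|Z(t))\Big].
\end{equation}
Both $I(X;Z|Y)=H(Z|Y)-H(Z|X)$ and $I(X;Y|Z)=H(Y|Z)-H(Y|X)$ are concave and continuous in the input law. Let $P$ be a limit point of the time-averaged input laws of the schemes. It does not depend on $P_{Z|X}$, and the lemma follows.
\end{proof}

Apply Lemma \ref{lem:conv} with $Y=Y_1$ and $Z=Y_{2:j+1}$, for each $j\in[1:K-1]$. Then $I(X;Z|Y)=s_j$ and $I(X;Y|Z)=s_j-s_{j-1}$. Writing $\rho=(K-1)R$, we get $\rho\le Ks_j-(K-1)s_{j-1}$, that is,
\[
\rho-s_j\le\Big(1-\frac1K\Big)(\rho-s_{j-1}).
\]
This is the recursion familiar from greedy submodular maximization \cite{NWF}. Iterating from $s_0=0$ gives $\gamma_K\rho\le s_{K-1}\le(K-1)J_K$. Hence $R\le J_K/\gamma_K$.\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:limits}}

\subsubsection{Achievability}

For (a), take an input law that attains $H^*$. Then $(K-1)J_K\ge H^*-H(X|Y_{1:K})$. Write $Q(x,y)$ for the joint law of $(X,Y_{1:K})$. Since $\ln(1+\sum_i r_i)\le\sum_i\ln(1+r_i)\le\sum_i\sqrt{r_i}$ for $r_i\ge0$,
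\begin{align*}
H(X|Y_{1:K})&=\sum_{x,y}Q(x,y)\log\Big(1+\sum_{x'\ne x}\frac{Q(x',y)}{Q(x,y)}\Big)\le(\log e)\sum_{x\ne x'}\sum_y\sqrt{Q(x,y)Q(x',y)}\\
&\le(\log e)\,\beta^K\sum_{x\ne x'}\sqrt{P(x)P(x')}\le(|\mathcal X|-1)\beta^K\log e .
\end{align*}

For (b), take an input law that attains $C_{\rm Sh}$. The channel can be realized by tossing an independent coin which, with probability $1-\eta$, makes the output ignore the input. Conditioning on the coin for $Y_{j+1}$ gives
\[
I(Y_{1:j};Y_{j+1})\le\eta I(Y_{1:j};X)\le j\eta\, C_{\rm Sh}.
\]
So $s_j-s_{j-1}=C_{\rm Sh}-I(Y_{1:j};Y_{j+1})\ge(1-j\eta)C_{\rm Sh}$. Averaging over $j\in[1:K-1]$ gives $J_K\ge(1-K\eta/2)C_{\rm Sh}$.

\subsubsection{Converse}

In Lemma \ref{lem:conv}, take $Z=X$ for (a) and a constant $Z$ for (b).\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:gauss}}

\subsubsection{Achievability}

We first replace Lemma \ref{lem:bit}. The database sends symbols $(-1)^{b_j}$ for fair bits $b_j$. The magnitude of the $j$-th output $y$ is independent of $b_j$. Given $y$, its sign is correct with probability $(1+\tanh|y|)/2$; call $\tanh|y|$ the bias. A position is \emph{good} if its bias is at least $2^{-1/20}$, and \emph{bad} if its bias is at most $2^{-6}$. Both events have constant positive probability.

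Let $r=\lceil n^{1/5}\rceil$ and $\ell=\lceil\log n\rceil$. Among $O(r\ell)$ positions there are $r\ell$ of each kind, except with probability $2^{-\Omega(r)}$, in which case the user announces failure. He sends, as $(\cL_0,\cL_1)$, a uniformly random ordered list $\cL_c$ of $r\ell$ good positions and one such list $\cL_{1-c}$ of bad positions. As before, the database's record has the same law for both $c$. The database cuts $\cL_i$ into $r$ groups of size $\ell$. For each group it sends $a_i$ plus the parity of the $b_j$ in that group.

Biases multiply under parity. A good group has bias $\Omega(n^{-1/20})$, so a majority vote recovers $a_c$ with error $2^{-\Omega(n^{1/10})}$. A bad group has bias at most $n^{-6}$, so changing $a_{1-c}$ changes the user's record by at most $rn^{-6}\le n^{-5}$. This is a bit transfer. All the transfers of the scheme together take $O(n^{2/3+1/5}\log^2n)=o(n)$ channel uses and $o(n)$ energy.

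Now take a finite-valued $X$ with $\E X^2<\sigma$. Let $\phi$ quantize the line into finitely many intervals of positive length, and put $V=\phi(Y)$ and $V_k=\phi(Y_k)$. Run the scheme of Section \ref{sec:ach} with Lemma \ref{lem:split} applied to $(X,V)$. In the proof of DB-privacy we still condition on the unquantized $\bY$. The only change is that $s_j$ in (\ref{minent}) becomes
\[
H(V_{2:j+1}|Y_1)-jH(V|X)=I(X;V_{2:j+1}|Y_1),
\]
whose increments are again non-increasing. Hoeffding's inequality still applies, because every interval has positive probability under each of the finitely many inputs. So every rate below $I(X;V_{2:K}|Y_1)/(K-1)$ is achievable.

As $\phi$ is refined, $I(X;V_{2:K}|Y_1)$ tends to $I(X;Y_{1:K})-I(X;Y_1)\ge I(X;Y_{1:K})-\frac12\log(1+\sigma)$. Let the law of $X$ tend weakly to $\mathcal N(0,\sigma)$. By lower semicontinuity of mutual information, $\liminf I(X;Y_{1:K})\ge\frac12\log(1+K\sigma)$. Hence $C_K\ge G_K$.

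\subsubsection{Converse}

Let $Z$ consist of $j\ge0$ further independent outputs. The derivation of (\ref{c4}) holds with differential entropies for $Y$ and $Z$, which are finite by the power constraint. For given second moments, conditional differential entropy is largest for zero-mean jointly Gaussian variables. So, with $\sigma_t=\E X(t)^2$,
\[
I(X(t);Z(t)|Y(t))\le\tfrac12\log\frac{1+(j+1)\sigma_t}{1+\sigma_t},\qquad
I(X(t);Y(t)|Z(t))\le\tfrac12\log\frac{1+(j+1)\sigma_t}{1+j\sigma_t}.
\]
Both bounds are increasing and concave in $\sigma_t$, so we may replace each $\sigma_t$ by $\sigma$. The case $j=0$ gives $R\le\frac12\log(1+\sigma)$. The cases $j\ge1$ give the recursion in the converse of Theorem \ref{thm:main}, with $s_j=\frac12\log\frac{1+(j+1)\sigma}{1+\sigma}$. Hence $R\le G_K/\gamma_K$.\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:rp}}

The channel input is a string of bits $x_v$, indexed by the nonzero $v\in\mathbb F_2^d$. The channel draws a uniform nonzero $\omega\in\mathbb F_2^d$. It outputs $\omega$ and the bits indexed by $\Lambda_\omega=\{v:\langle\omega,v\rangle=1\}$. We have $|\Lambda_\omega|=2^{d-1}$, and $|\Lambda_{\omega'}\setminus\Lambda_\omega|=2^{d-2}$ for $\omega'\ne\omega$. Each $v$ lies in $\Lambda_\omega$ with probability at least $1/2$.

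\paragraph{The lower bounds on $J_2$ and $T$.} Let $X$ be uniform. Then
\[
I(X;Y_2|Y_1)=\Big(1-\frac1{2^d-1}\Big)2^{d-2}\ge2^{d-2}-1.
\]
For any $Z$ with $Z-X-Y$, Shearer's inequality gives $I(X;Y|Z)=H(X_{\Lambda_\omega}|\omega,Z)\ge\frac12H(X|Z)$. Therefore
\[
I(X;Z|Y)+I(X;Y|Z)=H(X|Y)-H(X|Z)+2I(X;Y|Z)\ge H(X|Y)=2^{d-1}-1 .
\]

\paragraph{The upper bound on $C_2$.} Consider a sequence of schemes of positive rate. Given $\theta$, the joint law of all variables is the product of a function of $(W_{1:2},S,\bY,\Pi)$ and a function of $(\mathcal F,\bY,\Pi)$. So $\mathcal F$ is independent of the messages given $(\theta,\bY,\Pi)$. When $\theta=2$, the message $W_2$ can thus be decoded from $(\bY,\Pi)$ alone, with vanishing error.

By (\ref{upriv}), we can couple a run with $\theta=1$ and a run with $\theta=2$, marked by primes, so that $A=A'$ with probability $1-o(1)$. Let $D$ list, for each $t$, the vector $\omega'(t)$ and the bits of $X'(t)$ on $\Lambda_{\omega'(t)}\setminus\Lambda_{\omega(t)}$. With padding, $D$ has $n(2^{d-2}+d)$ bits.

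When $A=A'$, the pair $(B,D)$ determines $(\bY',\Pi')$, and $W_2=W_2'$. So $W_2$ can be decoded from $(B,D)$ with vanishing error. But in the run with $\theta=1$, (\ref{dpriv}) gives $H(W_2|B)=L-o(1)$. Fano's inequality now yields $L-o(L)\le n(2^{d-2}+d)$.\hfill$\blacksquare$

\section{Conclusion}

A single-letter quantity, the information that further independent outputs carry about the input, determines the OT capacity of every discrete memoryless channel within a factor of two. The same holds for the Gaussian channel. This rate is asymptotically exact for many messages and for very noisy channels, and it uses erasure emulation on only a vanishing fraction of the channel uses. The exact value of $C_K$ for a fixed channel and fixed $K$ remains open in general, including for the BSC. So does the question of whether these rates can be kept against parties who deviate from the scheme.

\end{document}
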